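\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\Bbbk}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\def\<{\langle}
\def\>{\rangle}

\title[Diagonal splittings of toric Fano varieties]{Diagonal splittings and the Koszul property for toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the covering radius of the diagonal splitting polytope of a smooth toric Fano variety $X$ in terms of the extremal contractions of $X$. The bound is sharp and does not depend on the dimension. If all of these contractions are projective bundles or smooth blow-ups, we deduce that the ray generators of $X$ are unimodular, that $X$ is diagonally split at every $q$, and that its anticanonical ring is Koszul. The last assertion comes from a Koszul criterion that uses a splitting of one diagonal only. We also construct smooth toric Fano varieties that are arbitrarily far from being diagonally split.
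\end{abstract}
\maketitle

\section{Introduction}

Oda asked whether ample line bundles on smooth projective toric varieties are normally generated \cite{Oda}. It is also open whether their section rings are defined by quadrics \cite[Conjecture~13.19]{Sturmfels}, or are Koszul. For flag varieties, all three properties follow from Frobenius splittings compatible with diagonals \cite{BK}, and Payne developed the corresponding theory for toric varieties, at any integer $q \geq 2$ \cite{Payne}. Two difficulties arise in applying it. First, the criterion for a diagonal splitting involves all rays of the fan at once, and smoothness controls only those that lie in a common cone. Second, a diagonal splitting alone does not imply the Koszul property, as Chou, Hering, Payne, Tramel, and Whitney pointed out \cite[Section~7]{CHPTW}.

Let $X = X(\Sigma)$ be a smooth projective toric variety of dimension $d \geq 1$ over a field $\kk$, where $\Sigma$ is a fan in $N_\R$. Write $M = \Hom(N,\Z)$, let $\Sigma(1)$ be the set of primitive ray generators, and let $D_v$ be the invariant prime divisor attached to $v \in \Sigma(1)$. The \emph{diagonal splitting polytope} $\F_\Sigma$ is the open unit ball of the norm
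\[
\|u\| = \max_{v \in \Sigma(1)} |\<u,v\>|
\]
on $M_\R$. We consider its covering radius and a discrete version of it,
\[
\mu(X) = \max_{a \in M_\R} \ \min_{u \in a + M} \|u\|, \qquad
\mu_q(X) = \max_{a \in \frac{1}{q}M} \ \min_{u \in a + M} \|u\|.
\]
In this notation, \cite[Theorem~1.2]{Payne} states that $X$ is diagonally split at $q$ exactly when $\mu_q(X) < 1$. By \cite[Corollary~1.4]{CHPTW}, this holds for $q = 2$, or equivalently for all $q$, exactly when $\Sigma(1)$ is \emph{unimodular}, meaning that each basis of $N_\R$ contained in $\Sigma(1)$ is a basis of $N$.

Our aim is to control $\mu(X)$ by local data when $X$ is Fano, and then to pass from splittings to the Koszul property. The local data are the following. A \emph{primitive collection} is a minimal subset $C \subset \Sigma(1)$ that is not contained in a cone of $\Sigma$. Its \emph{primitive relation} is
\[
\sum_{v \in C} v = b_1 w_1 + \cdots + b_r w_r,
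\]
where $w_1, \ldots, w_r$ generate a cone of $\Sigma$ and the $b_i$ are positive integers. No $w_i$ lies in $C$. The relation defines a curve class $\beta_C$, with $D_v \cdot \beta_C = 1$ for $v \in C$, with $D_{w_i} \cdot \beta_C = -b_i$, and with $D_v \cdot \beta_C = 0$ for all other $v$. These classes generate the Mori cone. We call $C$ \emph{extremal} if $\beta_C$ spans an extremal ray. In this case, the nontrivial fibers of the associated contraction are projective spaces of dimension $|C|-1$, and $\beta_C$ is the class of a line in such a fiber. See \cite{Reid, Batyrev, Casagrande} for these facts.

When $X$ is Fano, we set
\[
\kappa(X) = \max_{C \text{ extremal}} \ \frac{|C|-1}{-K_X \cdot \beta_C}.
\]

\begin{thm} \label{thm:upper}
If $X$ is a smooth toric Fano variety, then $\mu(X) \leq \kappa(X)$. The inequality is strict if $\kappa(X) \geq 1$.
\end{thm}

Since $-K_X \cdot \beta_C = |C| - \sum b_i$, we have $\kappa(X) \leq 1$ exactly when $\sum b_i \leq 1$ in each extremal primitive relation. Geometrically, each extremal contraction is then a projective bundle or a smooth blow-up, that is, the blow-up of a smooth toric variety along an invariant subvariety \cite{Casagrande}.

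Our second result is a Koszul criterion. It does not require $X$ to be Fano.

\begin{thm} \label{thm:koszul}
Let $X$ be a smooth projective toric variety that is diagonally split at $q = 2$. Let $L$ be a line bundle such that $L \cdot \beta_C \geq |C|-1$ for each extremal primitive collection $C$. Then the section ring $\bigoplus_{k \geq 0} H^0(X, L^k)$ is Koszul.
\end{thm}

Together, these two theorems give our main application.

\begin{cor} \label{cor:main}
Let $X$ be a smooth projective toric variety, each of whose extremal contractions is a projective bundle or a smooth blow-up. Then $X$ is Fano, and
\begin{enumerate}
\item $X$ is diagonally split at every $q \geq 2$,
\item $\Sigma(1)$ is unimodular,
\item the anticanonical ring of $X$ is Koszul.
\end{enumerate}
\end{cor}

\begin{cor} \label{cor:flag}
Let $X$ be a smooth projective toric variety with no orbit closure isomorphic to $\PP^2$. If $X$ is Fano, or if $\Sigma(1)$ is unimodular, then every ample line bundle on $X$ has a Koszul section ring.
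\end{cor}

\begin{remark}
The anticanonical polytopes of the varieties in Corollary~\ref{cor:main} are the \emph{deeply monotone} polytopes of Crespo, Pelayo, and Santos, who proved Ewald's conjecture for them \cite{CPS}; see Remark~\ref{rem:deep}. The failure of unimodularity for general smooth toric Fano varieties is studied in \cite{Tu}. The Koszul property is known for polytopes cut out by a root system of type $A$, and for $d$th and higher powers of ample line bundles \cite{BGT}. Corey and Payne have verified it by computer for anticanonical rings of smooth toric Fano varieties of dimension at most nine, and they obtain the stronger conclusion that the polytope has a quadratic triangulation \cite{CoreyPayne}.
\end{remark}

The bound in Theorem~\ref{thm:upper} cannot be improved, at any rational value $\kappa \geq 1$.

\begin{thm} \label{thm:sharp}
Let $m \geq \ell \geq 1$ and $T \geq 1$ be integers, and set
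\[
\gamma = \frac{m}{\ell} \left( 1 - \Big(1 - \frac{\ell}{m+1}\Big)^T \right).
\]
There is a smooth toric Fano variety $X$ of dimension $(m+1)^T - 1$ such that $\kappa(X) \leq m/\ell$ and $\mu_q(X) \geq (1 - \frac{1}{q})\gamma$ for all $q \geq 2$. In particular, $\mu(X) \geq \gamma$.
\end{thm}

\begin{cor} \label{cor:unbounded}
For each sufficiently large $d$, there is a smooth toric Fano variety $X$ of dimension $d$ such that
\[
\mu_q(X) \geq \frac{\log d}{4 \log \log d} \quad \mbox{ for all } q \geq 2.
\]
\end{cor}

These results do not settle the questions in the first paragraph, even for Fano varieties. Corollary~\ref{cor:unbounded} shows that diagonal splittings are unavailable in general, even if one allows them to have poles along a fixed multiple of the toric boundary. See Remark~\ref{rem:poles}.

\section{Averages of fundamental domains}

Each basis of $M$ spans a parallelepiped whose lattice translates cover $M_\R$. We will need the same property for Minkowski averages of such parallelepipeds. The proof puts the basis vectors in approximately radial isotropic position, a normalization due to Barthe \cite{Barthe} and Forster \cite{Forster}, and then uses the Voronoi cell.

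\begin{lem} \label{lem:cover}
Let $B_1, \ldots, B_s$ be bases of $M$, and let
\[
Z = \frac{1}{s} \sum_{i=1}^s \sum_{e \in B_i} \big[ -\tfrac{1}{2}e, \tfrac{1}{2}e \big].
\]
Then $Z + M = M_\R$.
\end{lem}

\begin{proof}
Identify $M$ with $\Z^d$. List the elements of $B_1, \ldots, B_s$, with repetitions, as $e_1, \ldots, e_{sd}$, and let $J_i$ be the set of indices that come from $B_i$. For $t \in \R^{sd}$, define
\[
A(t) = \sum_j \exp(t_j) \, e_j e_j^{\mathsf{T}}, \qquad f(t) = \log \det A(t) - \frac{1}{s} \sum_j t_j.
\]
Discarding positive semidefinite summands does not increase the determinant, and each $B_i$ has determinant $\pm 1$. Hence $\log \det A(t) \geq \sum_{j \in J_i} t_j$ for each $i$. Averaging over $i$ gives $f \geq 0$.

For $\delta > 0$, the function $f(t) + \delta |t|^2$ therefore attains its minimum. At a minimizer we have $\delta |t|^2 \leq f(0)$, so $|\nabla f(t)| = 2 \delta |t| \leq 2 \sqrt{\delta f(0)}$. Thus, given $\epsilon > 0$, we can fix $t$ with $|\nabla f(t)| \leq \epsilon/s$. Consider the inner product $(x,y) = x^{\mathsf{T}} A(t)^{-1} y$. Since $\partial f/ \partial t_j = \exp(t_j)(e_j,e_j) - 1/s$, we have
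\[
\exp(t_j) (e_j,e_j) \leq \frac{1+\epsilon}{s} \quad \mbox{ for all } j.
\]

Let $a \in M_\R$, and let $u$ be a shortest vector in $a + M$ for this inner product. Comparing $u$ with $u \pm e_j$ gives $|(u,e_j)| \leq \frac{1}{2}(e_j,e_j)$. Now
\[
u = A(t) A(t)^{-1} u = \sum_j \exp(t_j) (u,e_j) \, e_j,
\]
and each coefficient on the right has absolute value at most $(1+\epsilon)/2s$. Therefore $a \in (1+\epsilon)Z + M$. This holds for every $\epsilon > 0$, and $Z$ is compact, so $a$ lies in the closed set $Z + M$.
\end{proof}

\section{The upper bound}

Throughout this section, $X$ is a smooth toric Fano variety, $\kappa = \kappa(X)$, and
\[
P = \{ u \in M_\R \ | \ \<u,v\> \geq -1 \mbox{ for all } v \in \Sigma(1) \}
\]
is its anticanonical polytope. For a vertex $p$ of $P$, let $W_p \subset \Sigma(1)$ be the basis of $N$ that generates the corresponding maximal cone, and let $\{ e_{p,w} \ | \ w \in W_p \}$ be the dual basis of $M$. The vectors $e_{p,w}$ are the primitive directions of the edges of $P$ leaving $p$. Since $\<p,w\> = -1$ for $w \in W_p$, we have
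\begin{equation} \label{eq:vertex}
\sum_{w \in W_p} e_{p,w} = -p.
\end{equation}
An edge of $P$ has opposite directions at its two endpoints. Summing (\ref{eq:vertex}) over all vertices therefore gives
\begin{equation} \label{eq:balance}
\sum_p \sum_{w \in W_p} e_{p,w} = 0 \qquad \mbox{ and } \qquad \sum_p p = 0.
\end{equation}

The invariant $\kappa$ enters through the following lemma.

\begin{lem} \label{lem:corner}
For each vertex $p$ and each subset $S \subset W_p$, the point $p + \frac{1}{\kappa} \sum_{w \in S} e_{p,w}$ lies in $P$.
\end{lem}

\begin{proof}
Consider the $\mathbb{Q}$-divisor
\[
D = \sum_{v \in \Sigma(1)} D_v - \frac{1}{\kappa} \sum_{w \in S} D_w.
\]
The set $S$ generates a cone of $\Sigma$, so it contains no primitive collection. For each extremal $C$, it follows that
\[
D \cdot \beta_C \geq -K_X \cdot \beta_C - \frac{|S \cap C|}{\kappa} \geq -K_X \cdot \beta_C - \frac{|C|-1}{\kappa} \geq 0.
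\]
Hence $D$ is nef. Its polytope then contains the point at which the inequalities indexed by $W_p$ are all equalities \cite[Theorems~6.1.7 and 6.3.12]{CLS}, and this is the point in the statement. Since $D \leq \sum D_v$, the polytope of $D$ is contained in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $s$ be the number of vertices of $P$, and let
\[
Z = \frac{1}{s} \sum_p \sum_{w \in W_p} \big[ -\tfrac{1}{2} e_{p,w}, \tfrac{1}{2} e_{p,w} \big].
\]
By Lemma~\ref{lem:cover}, we have $\mu(X) \leq \max_{u \in Z} \|u\|$.

Fix $v \in \Sigma(1)$. For each vertex $p$, set
\[
n(p) = \sum_{w \in W_p} \max \{ 0, -\< e_{p,w}, v \> \}.
\]
Apply Lemma~\ref{lem:corner} to $S = \{ w \in W_p \ | \ \<e_{p,w},v\> < 0 \}$, and pair the resulting point with $v$. This gives
\begin{equation} \label{eq:down}
n(p) \leq \kappa \, (\<p,v\> + 1).
\end{equation}
By (\ref{eq:balance}), the integers $\<e_{p,w},v\>$ sum to zero as $p$ and $w$ vary, so the sum of their absolute values is $2 \sum_p n(p)$. Using (\ref{eq:down}), and then (\ref{eq:balance}) again, we find that
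\[
\max_{u \in Z} |\<u,v\>| = \frac{1}{2s} \sum_{p,w} |\<e_{p,w},v\>| = \frac{1}{s} \sum_p n(p) \leq \frac{\kappa}{s} \sum_p (\<p,v\> + 1) = \kappa.
\]
Since $v$ was arbitrary, $\mu(X) \leq \kappa$.

Now assume that $\kappa \geq 1$, and let $p$ be a vertex at which $\< \, \cdot \, , v\>$ is maximal on $P$. Then $\<e_{p,w},v\> \leq 0$ for all $w \in W_p$, so $n(p) = \<p,v\>$ by (\ref{eq:vertex}). In particular $\<p,v\> \geq 0$, and (\ref{eq:down}) is strict at this vertex. Hence $\max_{u \in Z} |\<u,v\>| < \kappa$ for each of the finitely many $v$, and $\mu(X) < \kappa$.
\end{proof}

\begin{remark} \label{rem:deep}
In the terminology of \cite{CPS}, the polytope $P$ is deeply monotone if it contains the parallelepiped $p + \sum_w [0,e_{p,w}]$ at each vertex $p$. Lemma~\ref{lem:corner} shows that this holds when $\kappa \leq 1$. Conversely, an extremal primitive collection $C$ gives a face of $P$ that is a unimodular simplex of dimension $|C|-1$, dilated by the factor $-K_X \cdot \beta_C$. This face contains the parallelepipeds at its vertices only if $-K_X \cdot \beta_C \geq |C|-1$. So $P$ is deeply monotone if and only if $\kappa \leq 1$.
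\end{remark}

\section{The Koszul property in the unimodular case}

We prove Theorem~\ref{thm:koszul} by resolving the modules attached to all nef classes simultaneously. The complex below is a cellular complex in the sense of Bayer and Sturmfels \cite{BayerSturmfels}. It is supported on the hyperplane arrangement that Bayer, Popescu, and Sturmfels used to resolve the diagonal of a unimodular toric variety \cite{BPS}. The hypothesis on $L$ ensures that its terms are again modules attached to nef classes.

We write $\Pic X$ additively. For $x \in \R^{\Sigma(1)}$, let $[x] \in \Pic(X)_\R$ be the class of $\sum x_v D_v$. The Cox ring $S = \kk[y_v \ | \ v \in \Sigma(1)]$ is graded by $\deg y^z = [z]$, and $S_D = H^0(X,D)$. The polytope of a class $D \in \Pic X$ is identified with
\[
Q_D = \{ x \in \R_{\geq 0}^{\Sigma(1)} \ | \ [x] = D \}.
\]
We have $Q_0 = \{0\}$ because $X$ is complete, and $Q_{D + D'} = Q_D + Q_{D'}$ when $D$ and $D'$ are nef. Let $R = \bigoplus_{k \geq 0} S_{kL}$ be the section ring of $L$. For a nef class $D$, consider the graded $R$-module
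\[
\Gamma_D = \bigoplus_{k \geq 0} S_{D + kL},
\]
in which $S_{D + kL}$ has degree $k$.

\begin{lem} \label{lem:resolution}
Under the hypotheses of Theorem~\ref{thm:koszul}, for each nef class $D$ there is an exact sequence of graded $R$-modules
\[
0 \to G_d \to \cdots \to G_1 \to G_0 \to \Gamma_D \to 0,
\]
where $G_0$ is free and generated in degree zero, and each $G_i$ with $i \geq 1$ is a finite direct sum of modules $\Gamma_{D'}(-1)$, with $D'$ nef.
\end{lem}

\begin{proof}
Subdivide $Q_D$ by all of the hyperplanes $x_v = n$, for $v \in \Sigma(1)$ and $n \in \Z$. Choose an integer vector $c$ with $[c] = D$, so the points of $Q_D$ have the form $x_v = c_v + \<u,v\>$ with $u \in M_\R$. At a vertex of the subdivision, $\<u,v\>$ is an integer for $d$ linearly independent vectors $v \in \Sigma(1)$. Since $X$ is diagonally split at $2$, the configuration $\Sigma(1)$ is unimodular, and hence $u \in M$. So every vertex of the subdivision is an integer vector.

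For a cell $\tau$ of the subdivision, the coordinatewise round-up $\lceil x \rceil$ is constant on the relative interior of $\tau$. Call this vector $b_\tau$. For an integer vector $z$, the cell $\tau$ is contained in $\{x \leq z\}$ if and only if $b_\tau \leq z$. Let $G_\tau \subset \Gamma_D$ be the submodule spanned by the monomials $y^z \in \Gamma_D$ with $z \geq b_\tau$. If $\tau'$ is a face of $\tau$, then $b_{\tau'} \leq b_\tau$, so $G_\tau \subset G_{\tau'}$. Set
\[
G_i = \bigoplus_{\dim \tau = i} G_\tau.
\]
These inclusions, with the signs from the cellular boundary maps, make $G_\bullet$ into a complex of graded $R$-modules with an augmentation to $\Gamma_D$.

As a complex of vector spaces, the augmented complex is a direct sum over the monomials $y^z \in \Gamma_D$. The summand for $y^z$ is the augmented cellular chain complex of the convex set $Q_D \cap \{ x \leq z \}$, which is a union of cells. This set is not empty, because $z$ lies in $Q_{D + kL} = Q_D + Q_{kL}$ for some $k \geq 0$. Therefore the augmented complex is exact.

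It remains to identify its terms. If $\tau$ is a vertex, then $[b_\tau] = D$, and $G_\tau = y^{b_\tau} R$ is free on one generator of degree zero. Suppose $\dim \tau \geq 1$, and choose $x$ in the relative interior of $\tau$. Then $f = b_\tau - x$ is a nonzero vector with entries in $[0,1)$. Its class $E = [f] = [b_\tau] - D$ lies in $\Pic X$, and division by $y^{b_\tau}$ gives
\[
G_\tau \cong \bigoplus_{k \geq 0} S_{kL - E}.
\]
The summand with $k = 0$ vanishes, since a monomial $y^z$ of degree $-E$ would give a nonzero point $z + f$ of $Q_0$. For each extremal primitive collection $C$, we have
\[
E \cdot \beta_C \leq \sum_{v \in C} f_v < |C|.
\]
The left side is an integer, so $E \cdot \beta_C \leq |C| - 1 \leq L \cdot \beta_C$. Hence $L - E$ is nef, and $G_\tau \cong \Gamma_{L-E}(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
We claim that $\Tor_j^R(\Gamma_D, \kk)$ vanishes in degrees greater than $j$, for all nef $D$ and all $j \geq 0$. We argue by induction on $j$. By Lemma~\ref{lem:resolution}, $\Tor_j^R(\Gamma_D,\kk)$ has a filtration whose successive quotients are subquotients of $\Tor_{j-i}^R(G_i,\kk)$, for $0 \leq i \leq j$. The term with $i = 0$ vanishes if $j > 0$, and is concentrated in degree zero if $j = 0$. For $i \geq 1$, the module $G_i$ is a sum of modules $\Gamma_{D'}(-1)$ with $D'$ nef. By induction, $\Tor_{j-i}^R(G_i,\kk)$ lives in degrees at most $j - i + 1 \leq j$. This proves the claim.

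The class $L$ is nef, and the irrelevant ideal of $R$ is $\Gamma_L(-1)$. Hence
\[
\Tor_{j+1}^R(\kk,\kk) = \Tor_j^R(\Gamma_L,\kk)(-1)
\]
vanishes in degrees greater than $j+1$, for all $j \geq 0$. It vanishes in degrees less than $j+1$ because $R$ is a connected graded algebra. So $R$ is generated in degree one and is Koszul.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By hypothesis, $-K_X \cdot \beta_C \geq |C| - 1 \geq 1$ for each extremal $C$. So $X$ is Fano and $\kappa(X) \leq 1$. Theorem~\ref{thm:upper} gives $\mu(X) < 1$, whether $\kappa(X) < 1$ or $\kappa(X) = 1$. Since $\mu_q(X) \leq \mu(X)$, part (1) follows from \cite[Theorem~1.2]{Payne}, and then part (2) follows from \cite[Corollary~1.4]{CHPTW}. Part (3) is Theorem~\ref{thm:koszul} for $L = -K_X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flag}]
An extremal primitive collection $C$ gives an orbit closure isomorphic to $\PP^{|C|-1}$, which contains an invariant plane if $|C| \geq 3$. So $|C| = 2$ for all extremal $C$, and every ample line bundle satisfies the inequalities in Theorem~\ref{thm:koszul}. If $X$ is Fano, then $\kappa(X) \leq 1$, so $\Sigma(1)$ is unimodular by Corollary~\ref{cor:main}. In either case $X$ is diagonally split at $2$, and Theorem~\ref{thm:koszul} applies.
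\end{proof}

\section{Fano varieties far from being diagonally split}

We now construct the varieties in Theorem~\ref{thm:sharp}. They are towers of projective bundles indexed by a rooted tree. At each node of the tree, the choice of a representative of a class in $M_\R/M$ forces a rounding error, and the relations pass a fixed fraction of this error on to the next level.

Fix $m \geq \ell \geq 1$ and $T \geq 1$, and put $k = m+1$ and $b = k - \ell$. Let $\mathcal{W}$ be the set of nonempty words of length at most $T$ in the letters $0, \ldots, m$. For each word $s$ of length less than $T$, including the empty word, the \emph{block} of $s$ is $\{s0, \ldots, sm\}$. The blocks partition $\mathcal{W}$. Let $N$ be the abelian group with generators $v_s$, for $s \in \mathcal{W}$, and one relation
\begin{equation} \label{eq:relation}
v_{s0} + \cdots + v_{sm} = b \, v_s
\end{equation}
for each block, where $v_\emptyset = 0$. If one word is chosen from each block, then the relations eliminate the chosen generators, in order of increasing length. The remaining generators form a basis of $N$. In particular, $N$ is free of rank
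\[
d = m(1 + k + \cdots + k^{T-1}) = k^T - 1.
\]

\begin{lem} \label{lem:fano}
The vectors $v_s$ are the primitive ray generators of a smooth toric Fano variety $X$, whose primitive relations are the relations (\ref{eq:relation}). In particular, $\kappa(X) \leq m/\ell$.
\end{lem}

\begin{proof}
Let $P = \{ u \in M_\R \ | \ \<u,v_s\> \geq -1 \mbox{ for all } s \in \mathcal{W} \}$. In the coordinates $x_s = \<u,v_s\> + 1$, with $x_\emptyset = 1$, this is the set of nonnegative solutions of the equations
\[
x_{s0} + \cdots + x_{sm} = \ell + b \, x_s.
\]
It is bounded, by induction on the length of $s$, and it contains $u = 0$ in its interior. The right sides are positive on $P$, so each point of $P$ has a positive coordinate in every block. The number of positive coordinates of a vertex is at most the number of equations, which is the number of blocks. Hence a vertex has exactly one positive coordinate in each block. Conversely, each choice of one word from each block determines such a vertex, by solving the equations in order of increasing length.

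It follows that exactly $d$ of the inequalities are equalities at each vertex, and that the corresponding vectors $v_s$ form a basis of $N$. Each $v_s$ occurs in such a basis. So $P$ is a smooth reflexive polytope with primitive inner facet normals $v_s$, and its toric variety $X$ is smooth and Fano. A set of generators lies in a cone of the normal fan if and only if it does not contain an entire block. Thus the primitive collections are the blocks, and the primitive relations are (\ref{eq:relation}). Each block has $m+1$ elements, and its anticanonical degree is $k$ if $s$ is empty and $k - b = \ell$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $X$ be as in Lemma~\ref{lem:fano}, and fix $q \geq 2$. We define numbers $g_s \in \frac{1}{q}\Z$ recursively, starting from $g_\emptyset = 0$. Given $g_s$, choose $g_{s0}, \ldots, g_{sm} \in \frac{1}{q}\Z$ so that any two of them differ by at most $1/q$, and
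\begin{equation} \label{eq:g}
g_{s0} + \cdots + g_{sm} = b \, g_s + m.
\end{equation}
Then $k g_{si} + m/q \geq b \, g_s + m$ for each $i$, that is,
\[
g_{si} \geq \frac{b}{k} \, g_s + \frac{m}{k} \Big( 1 - \frac{1}{q} \Big).
\]
Summing the geometric series, and using $1 - b/k = \ell/k$, we get $g_s \geq (1 - \frac{1}{q}) \gamma$ for each word $s$ of length $T$.

The vectors $v_{si}$ with $i \neq 0$ form a basis of $N$. Define $a \in \frac{1}{q}M$ by $\<a,v_{si}\> = g_{si}$ for $i \neq 0$. By (\ref{eq:relation}), (\ref{eq:g}), and induction on the length of $s$, we have $\<a,v_s\> \equiv g_s$ modulo $\Z$ for every word $s$.

Let $u$ be any point of $a + M$. The numbers $n_s = \<u,v_s\> - g_s$ are integers, with $n_\emptyset = 0$ and
\[
n_{s0} + \cdots + n_{sm} = b \, n_s - m.
\]
If $n_s \geq 0$, then these $m+1$ integers have sum at least $-m$, so one of them is nonnegative. Starting from the empty word, we obtain a word $s$ of length $T$ with $n_s \geq 0$. Therefore
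\[
\|u\| \geq \<u,v_s\> \geq g_s \geq \Big(1 - \frac{1}{q}\Big) \gamma.
\]
This proves the bound on $\mu_q(X)$. The bound on $\mu(X)$ follows by letting $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Let $k$ be the largest integer with $k^k - 1 \leq d$. Then $k$ is asymptotic to $\log d / \log \log d$ as $d$ tends to infinity. Apply Theorem~\ref{thm:sharp} with $\ell = 1$, $m = k-1$, and $T = k$. Since $(1 - 1/k)^k \leq 1/e$, the resulting variety $X'$ satisfies
\[
\mu_q(X') \geq \tfrac{1}{2} (1 - 1/e)(k-1) > 0.31 \, (k-1)
\]
for all $q \geq 2$. Let $X = X' \times \PP^{d - k^k + 1}$. This is a smooth toric Fano variety of dimension $d$. Its norm is the maximum of the norms of the two factors, so $\mu_q(X) \geq \mu_q(X')$, and the corollary follows.
\end{proof}

\begin{remark} \label{rem:poles}
Let $\pi = \sum c_{a,a'} \pi_{a,a'}$ be a splitting at $q$ of the dense torus in $X \times X$ that is compatible with the diagonal, in the notation of \cite[Section~4]{Payne}. The proof of \cite[Theorem~1.2]{Payne} shows that each class in $\frac{1}{q}M/M$ has a representative $a$ with $c_{-a,a} \neq 0$. One of these satisfies $|\<a,v\>| \geq \mu_q(X)$ for some $v \in \Sigma(1)$. If $\mu_q(X) \geq 1$, it follows that $\pi$, viewed as a rational section of $\omega_{X \times X}^{1-q}$, has a pole of order at least $q(\mu_q(X) - 1) + 1$ along $D_v \times X$ or $X \times D_v$. By Corollary~\ref{cor:unbounded}, there is no constant $c$ such that every smooth toric Fano variety has a diagonal splitting, at some $q$, with poles of order at most $cq$.

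The obstruction lies in the method. The polytopes in Lemma~\ref{lem:fano} are combinatorial products of simplices, so every ample line bundle on these varieties is normally generated \cite[Theorem~1.5]{CLL}.
\end{remark}

\end{document}
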